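# Globally convergent self-averaging estimation of many-body mobilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a set of observables for which self-averaging estimation of a state-dependent mobility is provably well posed. The observables correlate the residual of the coarse-grained equation of motion with a filtered combination of solvent force and velocity. Their mesoscopic average vanishes identically, so the parameter dynamics closes without a separation between the time scales of variables and parameters. For Langevin and Brownian reference data this dynamics has one fixed point, which attracts every initial condition. Its convergence rate and conditioning are controlled by the extreme eigenvalues of the friction alone, for every lag, potential, mass and basis. When the true mobility lies outside the model, the error is within an explicit factor of the best possible. The bound extends to data with memory and to an inexact mean force. We also obtain the statistical error, and consistency for molecular dynamics that has a Langevin limit. Two solvable examples show that matching correlations at a single lag can select a wrong friction or make the true mobility a saddle point.

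## I. Introduction

A coarse-grained (CG) particle model is specified by a potential of mean force and a mobility tensor. Green and Zwanzig expressed both as conditional averages over the eliminated degrees of freedom [1,2]. For many particles these averages cannot be tabulated, and one fits parameterized forms instead. The potential can be obtained from convex principles such as force matching and relative entropy minimization [3,4]. The mobility is harder. Very short lags probe a ballistic regime that the CG model does not describe. At long lags, correlations lose their sensitivity to the parameters, as in Kirkwood's plateau problem [5].

Monago, de la Torre and Español [6] let the parameters evolve together with the CG variables, driven by the mismatch of selected correlations. They recovered position-dependent mobilities numerically. Their argument assumes slow parameters and a stable fixed point. Their stability rule treats one parameter at a time and involves the unknown solution. They leave identifiability and the selection of observables open.

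Other approaches lead to linear equations. Force and velocity correlations determine constant friction coefficients [7,8], a corrected Green–Kubo formula avoids the plateau problem in Mori theory [9], and Volterra equations give position-dependent memory kernels [10]. Krumscheid, Pavliotis and Kalliadasis fit drift and diffusion through martingale identities [11]. The closest recent work is that of Giorgini [12], who fits a state-dependent mobility by least squares on finite-lag identities, without simulating the model. Full rank is guaranteed there at sufficiently short lags. Exponential filters were introduced for drift estimation from multiscale data in Ref. [13]. In their extension to colored noise [14], coercivity of the filtered matrix is an assumption.

Linearity and filtering are therefore known ideas. Our contribution is a choice of observables whose matrix is *provably coercive, uniformly in the lag and in the basis*. This gives identifiability, global convergence, and a non-asymptotic error bound that covers an incomplete basis, memory and an inexact force together. We know of no earlier estimator of a many-body mobility with these guarantees.

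We first describe the models, the observables and the results, and then work through three examples. The proofs are in the appendices. All results are analytical.

## II. Coarse-grained dynamics

We set $k_BT=1$. The positions $R$ of $N$ particles have $n=3N$ components. The velocities are $V=\dot R$, and the mean force is $F=-\nabla U$ with $U$ smooth. The particles move in a periodic box, or in $\mathbb R^n$ provided that $U\to\infty$ at infinity, $e^{-U}$ is integrable, and $F$ has finite equilibrium moments.

The true friction is $\Gamma(R)=\sigma\sigma^{\mathsf T}$, where $\sigma(R)$ is smooth with bounded derivatives. The true mobility $\mu_*=\Gamma^{-1}$ may be a general many-body function. We assume
$$
\gamma_- I\le\Gamma(R)\le\gamma_+I,\qquad \kappa\equiv\gamma_+/\gamma_-. \tag{1}
$$
The method uses only $\gamma_->0$, for which any known lower bound will do.

We consider three kinds of stationary reference dynamics. Langevin and Brownian dynamics are Markovian, with $\sigma=\Gamma^{1/2}$:
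$$
m\,dV=(F-\Gamma V)\,dt+\sqrt2\,\sigma\,dW, \tag{L}
$$
$$
dR=(\mu_*F+\nabla\!\cdot\mu_*)\,dt+\sqrt2\,\mu_*^{1/2}dW. \tag{B}
$$
The third has memory, carried by any finite number of unobserved bath variables $z$ [15]:
$$
m\dot V=F+\sigma\Lambda^{1/2}z,\qquad
dz=-(\Lambda^{1/2}\sigma^{\mathsf T}V+\Lambda z)\,dt+\sqrt{2\Lambda}\,dW. \tag{M}
$$
Here $\sigma$ may be rectangular, and $\Lambda\ge\epsilon^{-1}I$ is constant and symmetric. Thus $\epsilon$ bounds the memory time, and the memory kernel at fixed $R$ integrates to $\Gamma(R)$. As in molecular dynamics (MD), the velocities in (M) are differentiable, so the friction cannot be read from a quadratic variation.

Equilibrium averages in the reference dynamics are written $\langle\cdot\rangle_*$. For matrix or vector quantities we define
$$
(g,h)=\frac1n\langle\operatorname{tr}g^{\mathsf T}h\rangle_*,\qquad \|h\|^2=(h,h).
$$

The CG model has the form (L) for inertial data and (B) for Brownian data, with mobility
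$$
\mu_\theta(R)=\sum_{\alpha=1}^P\theta_\alpha\,\mu_\alpha(R). \tag{2}
$$
The fields $\mu_\alpha$ are symmetric, $C^2$, and bounded together with their first two derivatives. Their span $\mathcal S$ contains the identity. We orthonormalize them, which requires only static averages, so that $\|\mu_\theta\|=|\theta|$.

The parameters lie in a nonempty closed convex set $\Theta$. One may take $\Theta=\mathbb R^P$, or enforce positivity with $\Theta=\{\theta:\mu_\theta\ge cI\}$ for some $c>0$.

## III. The static parameters

We suppose that the potential has been fitted first, by one of the methods of Refs. [3,4,6]. The fitted force is $F_\lambda=F+f$, where the error $f(R)$ is continuous and square integrable. For a lag time $\tau$, we measure this error by the dimensionless number
$$
\varphi=\sqrt{\frac{\tau}{\gamma_-}}\;\max_{0\ne h\in\mathcal S}\frac{\|hf\|}{\|h\|}. \tag{3}
$$
It is roughly the work done by $f$, in units of $k_BT$, over the distance diffused in the time $\tau$. No other property of the static fit enters our bounds.

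## IV. Estimation of the mobility parameters

### A. Observables

To a matrix field $h(R)$ we attach a force current and a velocity current,
$$
\mathcal F_h=
\begin{cases}
h^{\mathsf T}(m\dot V-F_\lambda)&\text{(inertial)},\\
-h^{\mathsf T}F_\lambda-\nabla\!\cdot h&\text{(Brownian)},
\end{cases}
\qquad
\mathcal V_h=h^{\mathsf T}\dot R, \tag{4}
$$
where $(\nabla\cdot h)_i=\sum_j\partial_jh_{ji}$. Products with white noise are read in the Stratonovich sense, except where we display an Itô differential $dW$.

For currents $X$ and $Y$ we define a filter and a correlation,
$$
\overline X(t)=\int_{-\infty}^te^{-(t-t')/\tau}X(t')\,dt',\qquad
C(X,Y)=\frac1n\langle\overline X\cdot Y\rangle_* . \tag{5}
$$
Thus $C$ is a Green–Kubo integral with a smooth cutoff at the lag $\tau$.

The residual of the CG equation of motion with mobility $\nu$ is $\mathcal F_\nu+\mathcal V_I$. For $g\in\mathcal S$ we propose the observable
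$$
\boxed{\;Q_g(\nu)=\frac1n\Big[Z_g\cdot(\mathcal F_\nu+\mathcal V_I)-c_g(\nu)\Big],\qquad
\dot Z_g=-\frac{Z_g}{\tau}+\mathcal F_g-2\gamma_-\mathcal V_g\;} \tag{6}
$$
The subtracted term is $c_g=\operatorname{tr}g$ for inertial dynamics and $c_g=-2\gamma_-\operatorname{tr}(g\nu)$ for Brownian dynamics. We write $Q_\alpha(\theta)=Q_{\mu_\alpha}(\mu_\theta)$. Since this is affine in $\theta$,
$$
\langle Q_\alpha(\theta)\rangle_*=(A\theta-b)_\alpha . \tag{7}
$$
The $P(P+1)$ numbers in $A$ and $b$ are measured once on the reference trajectory.

The choice of $Z_g$ is suggested by the forward–backward martingale decomposition [16]. In (L), the solvent force minus $\Gamma V$ is the noise of the time-reversed trajectory. It is uncorrelated with the future, so its Green–Kubo integral with a later current does not depend on $\tau$. We do not know $\Gamma$, but we will show that the constant $2\gamma_-$ can take its place.

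### B. Parameter dynamics

Following Ref. [6], we couple the CG simulation to
$$
\dot\theta_\alpha=-\frac1{T_{\rm param}}\Big[\langle Q_\alpha(\theta)\rangle_*-Q^{\rm CG}_\alpha(\theta;t)\Big], \tag{8}
$$
where the last term is (6) evaluated along the CG trajectory.

On that trajectory the residual is pure noise, $\sqrt2\,\mu_\theta^{1/2}\dot W$. The noise in $\dot Z_g$ is $\sqrt2\,g\mu_\theta^{-1/2}\dot W$ for (L), and $-2\sqrt2\,\gamma_-g\mu_\theta^{1/2}\dot W$ for (B). In both cases the Stratonovich correction equals $c_g$ and cancels. What remains is an Itô differential,
$$
Q^{\rm CG}_\alpha\,dt=\frac{\sqrt2}{n}\,Z_{\mu_\alpha}\cdot\mu_\theta^{1/2}\,dW. \tag{9}
$$
This holds however fast $\theta$ changes, as long as $\mu_\theta$ is positive definite. The drift of (8) is therefore exactly that of the averaged equation
$$
\dot\theta=-\frac1{T_{\rm param}}(A\theta-b). \tag{10}
$$

No averaging theorem is needed. The CG simulation contributes only noise, so we omit it and use (10) directly. On the boundary of $\Theta$, the velocity in (10) is projected on the tangent cone.

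### C. Convergence and accuracy

We measure the effect of memory by
$$
\delta=\epsilon\Big(\frac1\tau+\omega\Big),\qquad
\omega=\sqrt{\gamma_-}\max_{0\ne g\in\mathcal S}
\frac{\|V\cdot\nabla_R(\sigma^{\mathsf T}\mu_*g)\|}{\|g\|}. \tag{11}
$$
Here $\omega$ is the rate at which thermal motion changes the coupling and the basis fields. For (L) and (B) we set $\delta=0$. Our main result, proved in Appendices A and B, has three parts.

**(i) Uniform coercivity.** *For (L) or (B) with the exact mean force, every $\tau>0$ and every $v\in\mathbb R^P$,*
$$
v^{\mathsf T}Av\ge\gamma_-|v|^2,\qquad |Av|\le2\gamma_+|v|. \tag{12}
$$

**(ii) Global convergence.** *For (L), (B) or (M), suppose that $\delta\le1/10$ and $\sqrt\kappa\,\varphi\le1/10$. Then $v^{\mathsf T}Av\ge\frac12\gamma_-|v|^2$ and $|Av|\le\frac52\gamma_+|v|$. The dynamics (10) has a unique fixed point $\hat\theta\in\Theta$, and from every initial condition in $\Theta$,*
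$$
|\theta(t)-\hat\theta|\le e^{-\gamma_-t/(2T_{\rm param})}\,|\theta(0)-\hat\theta|. \tag{13}
$$

**(iii) Accuracy.** *Under the hypotheses of (ii),*
$$
\boxed{\;\|\mu_{\hat\theta}-\mu_*\|\le6\kappa\min_{\theta\in\Theta}\|\mu_\theta-\mu_*\|
+\frac{6\sqrt\kappa}{\gamma_-}\,(\delta+\varphi)\;} \tag{14}
$$

For Markovian data with the exact force, any mobility in the model is thus identified by $A$ and $b$ at every lag. The condition number is at most $2\kappa$, however fine the basis and however high the barriers of $U$.

For imperfect data, (14) gives the usable range of lags. Memory bounds $\tau$ from below through $\epsilon/\tau$, and the force error bounds it from above through $\varphi\propto\sqrt\tau$.

If $\hat\theta$ is interior to $\Theta$ and its mobility is uniformly positive definite, the microscopic and mesoscopic averages of $Q_\alpha(\hat\theta)$ coincide, since both vanish. This is the matching property sought in Ref. [6], and it holds even when the model is incomplete.

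### D. Statistical error

Let $A_t$ and $b_t$ be time averages over a reference run of length $t$. Consider (L) or (B) with $f=0$ and $\mu_*=\mu_{\theta_*}$. Appendix C shows that $A_t^{-1}b_t\to\theta_*$ almost surely. Moreover, $\sqrt t\,(A_t^{-1}b_t-\theta_*)$ converges in law to a centered Gaussian whose covariance satisfies
$$
\mathrm{Cov}\le\frac{2(\kappa+4)\,\tau}{n\,\gamma_-^2}\,I. \tag{15}
$$
The configurational relaxation time affects when this regime is reached, but it does not enter the bound.

## V. Example 1: Harmonic trap

Take one coordinate with $U=kR^2/2$ and constant friction $\gamma$. In (L), the velocity autocorrelation $C_v(t;\gamma)$ has Laplace transform $s/(ms^2+\gamma s+k)$.

We first examine matching at a single lag. We use the critically damped case of Ref. [6], with $m=1$, $k=1/4$ and true friction $1$, and we hold $k$ at its true value. The averaged feedback of that reference is
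$$
T_{\rm param}\,\dot\gamma=C_v(\Delta t;\gamma)-C_v(\Delta t;1). \tag{16}
$$
Inverting the transform and its $\gamma$ derivative gives
$$
C_v(t;1)=\Big(1-\frac t2\Big)e^{-t/2},\qquad
\partial_\gamma C_v(t;1)=-\Big(t-\frac{t^2}2+\frac{t^3}{24}\Big)e^{-t/2}.
$$

At $\Delta t=3$ the derivative is $\frac38e^{-3/2}>0$, so the right side of (16) is negative just below $\gamma=1$. At $\gamma=0$ the right side is $\cos\frac32+\frac12e^{-3/2}>0$. A small initial friction therefore converges to a wrong value in $(0,1)$. Reversing the sign makes the true value locally stable, but then drives a small initial friction toward zero.

Now use (6) with $g=1$ and the exact force, allowing a memory $\Lambda=1/\epsilon$. Put $K=\gamma/(1+\epsilon/\tau)$ and $\zeta=m/\tau+k\tau$. Laplace transformation of the linear equations gives
$$
C(\mathcal V,\mathcal V)=\frac1{\zeta+K},\qquad
C(\mathcal F,\mathcal V)=-C(\mathcal V,\mathcal F)=\frac K{\zeta+K},\qquad
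C(\mathcal F,\mathcal F)=\frac{\zeta K}{\zeta+K}.
$$
Hence
$$
\langle Q(\theta)\rangle_*=\frac{\zeta+2\gamma_-}{\zeta+K}\,(K\theta-1). \tag{17}
$$
The only fixed point is $\hat\theta=(1+\epsilon/\tau)/\gamma$, and it attracts every initial value.

This example also tests the bounds. The error is exactly $\delta/\gamma$, so the memory term in (14) has the right order. For $\epsilon=0$ and $\tau\to0$ we have $A\to\gamma$, so the constant $\gamma_-$ in (12) cannot be increased. Finally, without the term $2\gamma_-\mathcal V_g$, a free particle would give $A=\gamma m/(m+\gamma\tau)$. This vanishes at long lags, which is the plateau problem.

## VI. Example 2: Position-dependent diffusivity

With several parameters, a sign rule can fail even locally. Consider (B) on a ring with $U=0$ and mobility $\sum_\alpha\theta_\alpha N_\alpha(x)$. The $N_\alpha$ are an even number of uniform cubic B-splines with spacing $\ell$. The true mobility is a constant $D$.

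Suppose that we match $N_\alpha(x_0)(x_{\Delta t}-x_0)^2$, with unwrapped displacements. This is a one-particle analogue of the distance-resolved observables of Ref. [6], although it is not the set simulated there.

Perturb the mobility by $h(x)$. By Duhamel's formula, the mean square displacement from $x$ changes to first order by
$$
2\int_0^{\Delta t}\mathbb E_x\big[h(x_t)+(x_t-x)h'(x_t)\big]\,dt,
$$
where $x_t-x$ is Gaussian with variance $2Dt$. For $h=e^{iqx}$ the integrand is $(1-2Dq^2t)e^{-Dq^2t}h(x)$. The change is therefore $2\Delta t\,\chi(Dq^2\Delta t)\,h(x)$, with
$$
\chi(y)=\frac{(1+2y)e^{-y}-1}{y}. \tag{18}
$$
We have $\chi(0)=1$. For $y\ge1.3$ we have $\chi(y)<0$, because $3.6\,e^{-1.3}<1$ and $(1+2y)e^{-y}$ decreases there.

The Jacobian $J$ of the matched averages is thus symmetric, with
$$
v^{\mathsf T}Jv=2\Delta t\sum_q\chi(Dq^2\Delta t)\,|\hat h_q|^2,\qquad h=\sum_\alpha v_\alpha N_\alpha .
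$$
For $v_\alpha=1$ we have $h=1$, and the form is positive. For $v_\alpha=(-1)^\alpha$ we have $h(x+\ell)=-h(x)$, so only $|q|\ge\pi/\ell$ contributes. The form is then negative whenever $\ell\le2.75\sqrt{D\Delta t}$.

By translation symmetry, a one-parameter rule gives all coefficients the same sign. With either sign the true mobility is a saddle point, and at any fixed lag this occurs once the basis is fine enough. With the observables (6), the bounds (12) hold for every $\ell$ and $\tau$.

## VII. Example 3: Tracers with pair mobility

### A. CG model

The tracer model of Ref. [6] has diagonal blocks $\nu_0I$ and pair blocks $\nu_\parallel(r)\,ee^{\mathsf T}+\nu_\perp(r)(I-ee^{\mathsf T})$, where $e$ is the unit vector along the pair. We take radial splines that vanish smoothly near the origin and at a cutoff below half the box. For such a field,
$$
\|\nu\|^2=\nu_0^2+\frac{4\pi\varrho}3\int\big[\nu_\parallel(r)^2+2\nu_\perp(r)^2\big]\,g_2(r)\,r^2\,dr, \tag{19}
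$$
where $\varrho$ is the tracer density and $g_2$ the radial distribution function. The bound (14) therefore controls the pair functions with their natural weight.

The pair basis fields have zero trace, so $c_g=0$ for them. Evaluating (6) requires only sums over pairs. The $3N\times3N$ mobility is never inverted or factorized.

### B. Molecular dynamics data

The estimator is also consistent for baths that are not of the form (M). Consider a sequence of stationary microscopic systems in a periodic box, with the following properties:

- The tracers have Maxwellian velocities with mass $m$, and square-integrable accelerations.
- Their path law is invariant under time reversal.
- The two-time distributions of $(R,V)$ converge weakly to those of (L).

The first two properties hold for canonical Hamiltonian MD with square-integrable forces. The third says that a Langevin description becomes valid.

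Appendix D proves that, at fixed $\tau$, basis and $F_\lambda$, the measured $A$ and $b$ converge to those of (L). If $\sqrt\kappa\,\varphi\le1/10$, the dynamics (10) is therefore eventually globally convergent. Its fixed points tend to a limit that obeys (14) with $\delta=0$.

### C. Best pair approximation

When $\mu_*$ has many-body terms, its best pair approximation has coefficients $(\mu_\alpha,\mu_*)$. A second pass through the data finds these to higher order.

Set $\iota=1$ for inertial dynamics and $\iota=0$ for Brownian dynamics. For (L) or (B) with $f=0$, any $g,\nu\in\mathcal S$ and any lag,
$$
\Big|(g,\mu_*)-2\iota\,(g,\nu)+C(\mathcal F_{\nu g}-\mathcal V_g,\ \mathcal F_\nu+\mathcal V_I)\Big|
\le\gamma_+\|g\|_\infty\,\|\nu-\mu_*\|^2. \tag{20}
$$
Here $\|g\|_\infty$ is the supremum of the operator norm of $g(R)$. The proof is in Appendix B. All terms on the left except $(g,\mu_*)$ are measurable. Taking $\nu=\mu_{\hat\theta}$ gives each optimal coefficient with an error quadratic in (14).

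## VIII. Conclusion

The self-averaging method of Ref. [6] matches correlations provided that its parameter dynamics converges. With the observables (6), convergence can be proved. For Markovian data and the exact mean force, the fixed point is unique and globally attracting at every lag and for every basis. Equation (14) bounds the additional effects of an incomplete model, memory and force errors. The mesoscopic averages are known exactly, so calibration needs no CG simulation.

The results concern equilibrium systems and mobilities that are linear in the parameters. The filter must be accumulated along a time-resolved trajectory. The constants depend on $N$ only through $\gamma_\pm$, but $\kappa$ can grow with system size for unscreened hydrodynamic interactions, and (1) excludes frictions that diverge at contact or overlap. For general Hamiltonian baths we prove consistency without a rate, and the Langevin limit is a hypothesis. Numerical performance remains to be tested.

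## Appendix A: Correlations of currents

In the appendices we choose units with $\gamma_-=1$, so that $\gamma_+=\kappa$. We put $s=1/\tau$ and $\rho=\sigma^{\mathsf T}\mu_*$. Then $\sigma\rho=I$ and $\rho^{\mathsf T}\rho=\mu_*\le I$. In this appendix $f=0$.

### 1. Energy identity

In the equilibrium $L^2$ space, each generator has the form $\mathcal L=\mathcal A-\mathcal B^*\mathcal B$ with $\mathcal A$ antisymmetric:

| | $\mathcal A$ | $\mathcal B$ |
|---|---|---|
| (L) | $V\cdot\nabla_R+m^{-1}F\cdot\nabla_V$ | $m^{-1}\sigma^{\mathsf T}\nabla_V$ |
| (B) | $0$ | $\rho\nabla_R$ |
| (M) | $V\cdot\nabla_R+m^{-1}(F+\sigma\Lambda^{1/2}z)\cdot\nabla_V-(\Lambda^{1/2}\sigma^{\mathsf T}V)\cdot\nabla_z$ | $\Lambda^{1/2}\nabla_z$ |

For a vector $u$, the matrix $\mathcal Bu$ has columns $\mathcal Bu_i$. The adjoint $\mathcal B^*$ acts on matrices column by column. The adjoint $\mathcal L^*$ is obtained by the substitution $V\to-V$.

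For $y\in L^2$ and $u=(s-\mathcal L)^{-1}y$ we have the standard identity (compare Ref. [17])
$$
s\|u\|^2+\|\mathcal Bu\|^2=(y,u). \tag{A1}
$$
To justify it, first take $y$ smooth. Since $\sigma$ has rank $n$, Hörmander's theorem [18] makes $u$ smooth. Let $\vartheta_j$ be a smooth cutoff function of $H/j$, where $H$ is the total energy; in (B), use $|R|/j$ instead. Then $\mathcal A\vartheta_j=0$, and $\mathcal B\vartheta_j\to0$ uniformly. Multiplying the equation by $\vartheta_j^2u$ gives
$$
s\|\vartheta_ju\|^2+\|\mathcal B(\vartheta_ju)\|^2=(\vartheta_j^2y,u)+\big\|\,|\mathcal B\vartheta_j|\,u\big\|^2,
$$
and (A1) follows as $j\to\infty$. It extends to all $y\in L^2$ by density, as does Itô's formula
$$
du=(su-y)\,dt+\sqrt2\,(\mathcal Bu)^{\mathsf T}dW.
$$
The same cutoffs justify $(\mathcal B^*\eta,u)=(\eta,\mathcal Bu)$ whenever $\eta$ and $\mathcal B^*\eta$ are in $L^2$.

For such $\eta$, define $\mathcal G\eta=\mathcal B(s-\mathcal L)^{-1}\mathcal B^*\eta$. By (A1), $\|\mathcal G\eta\|^2\le(\eta,\mathcal G\eta)$. This is equivalent to $\|\mathcal G\eta-\eta/2\|\le\|\eta\|/2$, which is unchanged under $\mathcal G\to1-\mathcal G$.

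Set $\mathcal E=1-\mathcal G$ for (L), and $\mathcal E=\mathcal G$ for (B) and (M). In all three cases,
$$
\|\mathcal E\eta\|^2\le(\eta,\mathcal E\eta),\qquad
\|\mathcal E\eta-\tfrac12\eta\|\le\tfrac12\|\eta\|,\qquad
\|\mathcal E\eta\|\le\|\eta\|. \tag{A2}
$$

### 2. A formula for the correlation

Write two currents in Itô form,
$$
X\,dt=x\,dt+\sqrt2\,\xi^{\mathsf T}dW,\qquad Y\,dt=y\,dt+\sqrt2\,\eta^{\mathsf T}dW,
$$
and let $u=(s-\mathcal L)^{-1}y$. The Stratonovich rule gives $C(X,Y)=(\overline X,y)+(\xi,\eta)$. Stationarity of $\langle\overline X\cdot u\rangle_*$ gives
$$
0=(x-s\overline X,u)+(\overline X,su-y)+2(\xi,\mathcal Bu).
$$
Hence
$$
C(X,Y)=(x,u)+2(\xi,\mathcal Bu)+(\xi,\eta). \tag{A3}
$$

The drift $x$ and noise matrix $\xi$ of the currents (4) follow from the equations of motion:

| | $\mathcal F_h$: drift | $\mathcal F_h$: noise | $\mathcal V_h$: drift | $\mathcal V_h$: noise |
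|---|---|---|---|---|
| (L) | $-\mathcal B^*(\sigma^{\mathsf T}h)$ | $\sigma^{\mathsf T}h$ | $\mathcal B^*(\rho h)$ | $0$ |
| (B) | $\mathcal B^*(\sigma^{\mathsf T}h)$ | $0$ | $-\mathcal B^*(\rho h)$ | $\rho h$ |
| (M) | $\mathcal B^*(\sigma^{\mathsf T}h)$ | $0$ | $h^{\mathsf T}V$ | $0$ |

In (M) we rewrite the velocity current with a corrector, as in homogenization theory. Define
$$
\psi_g=(\rho g)^{\mathsf T}\Lambda^{-1/2}z,\qquad
d_\pm g=\Lambda^{-1}(s\pm V\cdot\nabla_R)(\rho g).
$$
By (11), $\|d_\pm g\|\le\delta\|g\|$ for $g\in\mathcal S$. For (L) and (B) we set $d_\pm=0$.

In (M), $\mathcal B^*\eta=\eta^{\mathsf T}\Lambda^{1/2}z$ whenever $\eta$ is independent of $z$. Direct differentiation gives
$$
\psi_g=\mathcal B^*(\Lambda^{-1}\rho g),\qquad
\mathcal B\psi_g=\rho g,\qquad
\mathcal A\psi_g=\mathcal B^*\big(\Lambda^{-1}V\cdot\nabla_R(\rho g)\big)-\mathcal V_g .
$$
By Itô's formula, $\psi_g$ lies in the domains of $\mathcal L$ and $\mathcal L^*$. We obtain
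$$
\begin{aligned}
\mathcal V_g&=\mathcal B^*(\rho g+d_+g)-(s-\mathcal L^*)\psi_g\\
&=(s-\mathcal L)\psi_g-\mathcal B^*(\rho g+d_-g).
\end{aligned} \tag{A4}
$$

Insert the table and the first line of (A4) into (A3). For any current $Y$,
$$
\begin{aligned}
C(\mathcal F_g,Y)&=(\sigma^{\mathsf T}g,\mathcal Bu)+[(\sigma^{\mathsf T}g,\eta)]_{\rm L},\\
C(\mathcal V_g,Y)&=(\rho g+d_+g,\mathcal Bu)+[(\rho g,\eta)]_{\rm B}-[(\psi_g,y)]_{\rm M}.
\end{aligned} \tag{A5}
$$
A bracketed term is present only for the dynamics indicated. Taking $Y=\mathcal F_h$ and using $(\rho g,\sigma^{\mathsf T}h)=(g,h)$ yields
$$
\begin{aligned}
C(\mathcal F_g,\mathcal F_h)&=(\sigma^{\mathsf T}g,\mathcal E\sigma^{\mathsf T}h),\\
C(\mathcal V_g,\mathcal F_h)&=(\rho g+d_+g,\mathcal E\sigma^{\mathsf T}h)-\iota\,(g,h).
\end{aligned} \tag{A6}
$$

### 3. Symmetries

In (L) and (B), the form $(\xi,\mathcal G\eta)$ is symmetric for fields that depend only on $R$. For (B) this follows from $\mathcal L^*=\mathcal L$. For (L) it follows from the substitution $V\to-V$, under which both $\mathcal B^*\xi$ and $\mathcal B^*\eta$ are odd. Equation (A5) then gives
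$$
C(\mathcal F_g,\mathcal F_h)=C(\mathcal F_h,\mathcal F_g),\qquad
C(\mathcal F_g,\mathcal V_h)=-C(\mathcal V_h,\mathcal F_g). \tag{A7}
$$
Finally, stationarity of $\langle\overline X\cdot\overline Y\rangle_*$ and the product rule give
$$
C(X,Y)+C(Y,X)=2s\,(\overline X,\overline Y). \tag{A8}
$$

## Appendix B: Stability and error bounds

### 1. Coercivity with the exact force

Let $q(g,\nu)$ denote $\langle Q_g(\nu)\rangle_*$ for $f=0$. Define
$$
\mathcal T(g,\eta)=2(\rho g,\eta)+\big((\sigma^{\mathsf T}-2\rho)g,\mathcal E\eta\big)-2(d_+g,\mathcal E\eta).
$$
By (A6), in all three cases,
$$
q(g,\nu+h)-q(g,\nu)=\mathcal T(g,\sigma^{\mathsf T}h). \tag{B1}
$$
In the Brownian case the term $2(g,h)$ is supplied by $c_g$. The field $h$ need not belong to $\mathcal S$.

Take $h\in\mathcal S$ and put $E=\mathcal E\sigma^{\mathsf T}h$. The first inequality of (A2) gives
$$
\begin{aligned}
\mathcal T(h,\sigma^{\mathsf T}h)&\ge2\|h\|^2+\|E\|^2-2(1+\delta)\|h\|\|E\|\\
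&\ge\big[2-(1+\delta)^2\big]\|h\|^2.
\end{aligned} \tag{B2}
$$

For the upper bound, write
$$
\mathcal T(g,\eta)=\tfrac12\big((\sigma^{\mathsf T}+2\rho)g,\eta\big)
+\big((\sigma^{\mathsf T}-2\rho)g,\mathcal E\eta-\tfrac12\eta\big)-2(d_+g,\mathcal E\eta).
$$
The singular values of $\sigma^{\mathsf T}\pm2\rho$ are $|\gamma\pm2|/\sqrt\gamma$, where $\gamma\in[1,\kappa]$ is an eigenvalue of $\Gamma$. They are at most $3\sqrt\kappa$ for the plus sign and $\sqrt\kappa$ for the minus sign. By (A2),
$$
|\mathcal T(g,\eta)|\le2(\sqrt\kappa+\delta)\|g\|\|\eta\|. \tag{B3}
$$
Since $\|\sigma^{\mathsf T}h\|\le\sqrt\kappa\|h\|$, setting $\delta=0$ in (B2) and (B3) proves (12).

### 2. The average at the true mobility

For (L) and (B), the calculation leading to (9) gives $q(g,\mu_*)=0$.

For (M), we have $\mathcal F_{\mu_*}=\mathcal B^*\rho$. The second line of (A4) then gives
$$
\mathcal F_{\mu_*}+\mathcal V_I=(s-\mathcal L)\psi_I-\mathcal B^*(d_-I).
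$$
We correlate each term with $\mathcal F_g-2\mathcal V_g$. By (A3), the first contributes
$$
(\mathcal F_g-2\mathcal V_g,\psi_I)=(\sigma^{\mathsf T}g,\rho)=(g,I),
$$
where $(\mathcal V_g,\psi_I)=0$ because $\psi_I$ is odd in $z$. This cancels the average of $c_g/n$. By (A5), the second term contributes $-\mathcal T(g,d_-I)$. Since $\|I\|=1$,
$$
|q(g,\mu_*)|\le2(\sqrt\kappa+\delta)\,\delta\,\|g\|. \tag{B4}
$$

### 3. Error in the force

In this subsection $\mathcal F$ denotes the current built with the exact force. Let $\phi(R)$ be a square-integrable vector field, and put
$$
w=(s-\mathcal L)^{-1}\phi,\qquad w'=(s-\mathcal L^*)^{-1}\phi .
$$
Equation (A1) gives $\|w\|\le\tau\|\phi\|$ and
$$
\|\mathcal Bw\|^2\le\|\phi\|\|w\|-s\|w\|^2\le\tfrac14\tau\|\phi\|^2 .
$$
The same bounds hold for $w'$.

When $\phi$ is the second argument of $C$, we use (A5). When it is the first, we use $C(\phi,Y)=(w',y)$, the table of drifts, and the second line of (A4). In both cases $(\psi_g,\phi)=0$. For $g\in\mathcal S$ this gives
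$$
\begin{aligned}
|C(\mathcal F_g,\phi)|,\ |C(\phi,\mathcal F_g)|&\le\tfrac12\sqrt{\tau\kappa}\,\|g\|\|\phi\|,\\
|C(\mathcal V_g,\phi)|,\ |C(\phi,\mathcal V_g)|&\le\tfrac12\sqrt\tau\,(1+\delta)\|g\|\|\phi\|,\\
|C(\phi,\phi')|&\le\tau\|\phi\|\|\phi'\|.
\end{aligned}
$$

Using $F_\lambda$ replaces $\mathcal F_h$ by $\mathcal F_h-hf$. For $g,\nu\in\mathcal S$ we therefore have
$$
\langle Q_g(\nu)\rangle_*=q(g,\nu)+\Delta(g,\nu)-C(gf,\mathcal V_I),
$$
with the bilinear term
$$
\Delta(g,\nu)=-C(gf,\mathcal F_\nu)-C(\mathcal F_g-2\mathcal V_g,\nu f)+C(gf,\nu f).
$$
By (3), and under the hypotheses of (ii),
$$
\begin{aligned}
|\Delta(g,\nu)|&\le\varphi(\sqrt\kappa+1+\delta+\varphi)\|g\|\|\nu\|\le2.2\sqrt\kappa\,\varphi\,\|g\|\|\nu\|,\\
|C(gf,\mathcal V_I)|&\le0.55\,\varphi\|g\|.
\end{aligned} \tag{B5}
$$
The coercivity constant of $A$ is thus at least $2-1.21-0.22>\frac12$. Its norm is at most $2.2\kappa+0.22\le\frac52\kappa$.

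### 4. Convergence and accuracy

A fixed point of the projected dynamics is a point $\hat\theta\in\Theta$ such that
$$
(A\hat\theta-b)\cdot(\theta-\hat\theta)\ge0\qquad\text{for all }\theta\in\Theta. \tag{B6}
$$
Equivalently, it is a fixed point of $\theta\mapsto\Pi_\Theta[\theta-a(A\theta-b)]$, where $\Pi_\Theta$ is the projection on $\Theta$ and $a>0$. Coercivity makes this map a contraction for small $a$. Hence $\hat\theta$ exists and is unique.

The projected dynamics is $T_{\rm param}\dot\theta=-(A\theta-b)-p$, with $p$ in the outward normal cone of $\Theta$ at $\theta$. It is the flow of a maximal monotone operator, so it has a unique global solution [19]. Since $p\cdot(\theta-\hat\theta)\ge0$, (B6) gives
$$
\frac{T_{\rm param}}2\frac d{dt}|\theta-\hat\theta|^2
\le-(\theta-\hat\theta)^{\mathsf T}A(\theta-\hat\theta)\le-\frac12|\theta-\hat\theta|^2.
$$
This proves (13).

For (14) we follow Céa's argument [20]. Take any $\theta\in\Theta$, and put
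$$
\nu=\mu_\theta,\qquad g=\mu_{\hat\theta}-\nu,\qquad d=\|\nu-\mu_*\|.
$$
Then $\|\nu\|\le1+d$, and (B6) says that $\langle Q_g(\mu_{\hat\theta})\rangle_*\le0$. Coercivity, followed by (B1) and (B3)–(B5), gives
$$
\tfrac12\|g\|^2\le-\langle Q_g(\nu)\rangle_*
\le\big[2.2\kappa d+2.2\sqrt\kappa\,\delta+2.2\sqrt\kappa\,\varphi(1+d)+0.55\varphi\big]\|g\|.
$$
Consequently,
$$
\|\mu_{\hat\theta}-\mu_*\|\le d+\|g\|\le(4.4\kappa+1.44)\,d+4.4\sqrt\kappa\,\delta+5.5\sqrt\kappa\,\varphi .
$$
Minimizing over $\theta$ and restoring units proves (14).

### 5. Second pass

For Markovian data with $f=0$, put $h=\nu-\mu_*$. The residual is
$$
\mathcal F_\nu+\mathcal V_I=\mathcal F_h+\sqrt2\,\rho^{\mathsf T}\dot W.
$$
By (A6),
$$
C(\mathcal F_{\nu g}-\mathcal V_g,\mathcal F_h)=(\sigma^{\mathsf T}hg,\mathcal E\sigma^{\mathsf T}h)+\iota(g,h).
$$
By (A5), the noise term contributes $(g,\nu)$ for (L) and $-(g,\mu_*)$ for (B). In both cases the expression inside the modulus in (20) equals $(\sigma^{\mathsf T}hg,\mathcal E\sigma^{\mathsf T}h)$. By (A2), its size is at most $\kappa\|g\|_\infty\|h\|^2$, which is (20).

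## Appendix C: Sampling error

The processes (L) and (B) are hypoelliptic and have a positive invariant density on a connected state space, so they are ergodic. The filters are functionals of the past trajectory and inherit this property. The ergodic theorem and the strong law for martingales give $A_t\to A$ and $b_t\to b$ almost surely. By (9),
$$
b_{t,\alpha}-(A_t\theta_*)_\alpha=-\frac{\sqrt2}{nt}\int_0^tZ_{\mu_\alpha}\cdot\mu_*^{1/2}dW.
$$
The martingale central limit theorem gives the limiting covariance $A^{-1}\Sigma A^{-\mathsf T}$, where
$$
v^{\mathsf T}\Sigma v=\frac2n(Z_g,\mu_*Z_g)\le\frac2n\|Z_g\|^2,\qquad g=\sum_\alpha v_\alpha\mu_\alpha .
$$

By (A7) and (A8),
$$
\|Z_g\|^2=\tau\big[C(\mathcal F_g,\mathcal F_g)+4C(\mathcal V_g,\mathcal V_g)\big].
$$
Equation (A6) bounds the first correlation by $\kappa\|g\|^2$. Equation (A5) gives $C(\mathcal V_g,\mathcal V_g)=(\rho g,(1-\mathcal E)\rho g)\le\|g\|^2$. Hence $\Sigma\le2\tau(\kappa+4)I/n$. Since (12) implies $|A^{-\mathsf T}v|\le|v|$, we obtain (15).

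## Appendix D: Time-reversible microscopic data

For the systems of Sec. VII B,
$$
C(X,Y)=\frac1n\int_0^\infty e^{-st}\langle X(0)\cdot Y(t)\rangle_*\,dt.
$$
Under time reversal $\mathcal F_g$ is even and $\mathcal V_g$ is odd, so (A7) holds. Equation (A8) holds by stationarity. Both also hold for the limit (L), including when $f\ne0$, because $gf$ is even.

For every member of the sequence, and for the limit, we therefore have
$$
\begin{aligned}
C(\mathcal F_g,\mathcal F_h)&=s(\overline{\mathcal F}_g,\overline{\mathcal F}_h),\\
C(\mathcal F_g,\mathcal V_h)&=-C(\mathcal V_h,\mathcal F_g)=(\overline{\mathcal F}_g,\mathcal V_h),\\
C(\mathcal V_g,\mathcal V_h)&=(\overline{\mathcal V}_g,\mathcal V_h).
\end{aligned}
$$
The force now appears only inside a filter, where integration by parts removes the acceleration:
$$
\overline{\mathcal F}_g(0)=m\,(gV)(0)-\int_{-\infty}^0e^{st}\big[m(sg+V\cdot\nabla_Rg)V+gF_\lambda\big](t)\,dt.
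$$

Each entry of $A$ and $b$ is thus a finite sum of one- and two-time averages, integrated against integrable weights. The averaged functions are continuous in $(R,V)$, bounded in $R$, and of degree at most four in the velocities.

The common Maxwell distribution makes these functions uniformly integrable, with bounds independent of the times. Weak convergence of the two-time distributions, followed by dominated convergence in the time variables, gives the convergence of $A$ and $b$.

Coercivity persists under small perturbations of $A$. To compare fixed points, add the inequalities (B6) for two sets of data $(A,b)$ and $(A',b')$. If $a'>0$ is a coercivity constant for $A'$, this gives
$$
a'\,|\hat\theta'-\hat\theta|\le|(A'-A)\hat\theta|+|b'-b|.
$$
The fixed points therefore converge, as stated in Sec. VII B.
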